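\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\title{Vacuum in the Dean--Kawasaki equation with correlated noise:\\
a probabilistic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the zeros of solutions of the Dean--Kawasaki equation with
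correlated noise. The solution is bounded away from zero outside a closed set
of times of Hausdorff dimension at most $1/2$, and at each time of this set it
vanishes on a region of definite volume. For an explicit smooth noise the
dimension equals $1/2$ with positive probability, so strict positivity is not
preserved. The proof reads a cut-off of the solution along an auxiliary
Brownian motion.
\end{abstract}

\section{Introduction}

This paper is about the zeros of the nonnegative solutions of the conservative
stochastic PDE
\begin{equation}\label{SPDE}
d\rho_t=\Delta\Phi(\rho_t)\,dt-\operatorname{div}\big(\sigma(\rho_t)\circ d\xi_t\big),
\qquad \xi_t(x)=\sum_n f_n(x)B^n_t,
\end{equation}
on $[0,T]\times\T$. Here $\T=\mathbb R^d/\mathbb Z^d$, the $B^n$ are
independent $d$-dimensional Brownian motions, $\sum_nf_n^2$ is a constant
$a>0$, and $\circ$ is the Stratonovich integral. The main example is
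$\Phi(v)=v$, $\sigma(v)=\sqrt v$. It is the equation of Dean \cite{Dean} and
Kawasaki \cite{Kawasaki} for the density of diffusing particles, with the white
noise replaced by a spatially correlated one. Some such replacement is needed,
by Konarovskyi, Lehmann and von Renesse \cite{KLR}. Equations of the form
\eqref{SPDE} also arise in the large deviation theory of the zero range process
(Fehrman and Gess \cite{FG23}).

The difficulty of the Dean--Kawasaki equation sits at the vacuum $\{\rho=0\}$.
The noise coefficient is not Lipschitz there, and the It\^o form contains the
term $\frac a8\Delta\log\rho$. Fehrman and Gess \cite{FG24} proved existence
and uniqueness for stochastic kinetic solutions, which are only required to
satisfy the equation away from the vacuum. This leaves open whether the vacuum
is ever reached, and whether an initial vacuum survives. The term
$\Delta\log\rho$ looks like a very fast diffusion, but it is cancelled in
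It\^o's formula for $\int\psi(\rho)\,dx$, while $\operatorname{div}\xi$ acts on
$\sqrt\rho$ as an additive noise.

The closest earlier work we know is that of Fehrman \cite{Fehrman}, who found a
regularization of $\log\rho$ in an integrated sense. For porous media equations
with nonlinear conservative noise, finite speed of propagation is studied by
Gr\"un, Sauerbrey and Utley \cite{GSU}. Liu and Zhang \cite{LZ} treat
\eqref{SPDE} with an imposed obstacle. To our knowledge, neither a pointwise
lower bound for the Dean--Kawasaki equation nor the formation of vacuum had
been proved.

Our aim is to answer both questions. Call $t>0$ a \emph{vacuum time} if
$\rho_t$ vanishes on a set of positive measure. We prove the following, in
every dimension.
\begin{itemize}
\item Near every other positive time, $\rho$ is bounded below by a positive
constant on the whole torus. At a vacuum time, the volume of the vacuum is at
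least of the order of a correlation cell of the noise.
\item A given time is almost surely not a vacuum time, and the vacuum times
have Hausdorff dimension at most $1/2$.
\item The bound $1/2$ is attained. For a noise with two Fourier modes, however
weak, and any bounded initial datum, with positive probability half of the
torus is empty on a set of times of dimension $1/2$.
\end{itemize}
The first two statements hold when $\sigma(v)$ behaves like $v^\gamma$ with
$1/2\le\gamma<1$. They are caused by the noise alone and need no ellipticity of
$\Phi$.

The method has a parallel in the work of Denis, Matoussi and Zhang \cite{DMZ} on
stochastic PDEs with two obstacles, which builds on Matoussi and Stoica
\cite{MS}. There the solution is read along a Brownian motion $W$ that is
independent of the noise and started from the Lebesgue measure, so that
reflection measures become continuous increasing processes. It\^o's formula is
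then applied to a function $\psi$ that is affine near one obstacle and zero
near the other, so that a single increasing process survives. Here the vacuum
takes the place of the lower obstacle, and the kinetic measure that of the
reflection measure. No backward equation is needed, but one reading of
$\psi(\rho_t)$ is not enough, because of the cancellation mentioned above. We
therefore multiply the values of $\psi(\rho_t)$ at two positions of $W$. The
drift of the averaged product contains a negative term, which measures how much
the speed $\sigma'$ varies between the two values of the density.

Several ingredients are borrowed. The sign of that term is Tartar's
inequality \cite{Tartar}; see Golse and Perthame \cite{GP} for its quantitative
use. The regularizing effect of a nonlinear stochastic flux was shown by Gess
and Souganidis \cite{GS}. We run De Giorgi's iteration in probability, as do
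Dareiotis and Gerencs\'er \cite{DG}. In the example, test functions are
transported along characteristics, as in Lions, Perthame and Souganidis
\cite{LPS}.

Section 2 collects facts on the auxiliary Brownian motion and the noise.
Section 3 contains the hypotheses and the two main theorems, which are proved in
Section 4. Two technical lemmas are left to the Appendix.

\section{Preliminaries}

\subsection{Functional spaces}

We write $m$ for the Lebesgue measure on $\T$, and $(\cdot,\cdot)$,
$\|\cdot\|$ for the scalar product and norm of $L^2(\T)$. The same bracket
denotes the duality between $H^{-1}$ and $H^1$. For $\lambda\ge1$ put
$K_\lambda=\lambda(\lambda-\Delta)^{-1}$, so that
$\Delta K_\lambda=\lambda(K_\lambda-I)$. The norms
\[
\|\phi\|_{+,\lambda}^2=\|\phi\|^2+\lambda^{-1}\|\nabla\phi\|^2\ \text{ on }H^1,
\qquad
\|U\|_{-,\lambda}^2=(U,K_\lambda U)\ \text{ on }H^{-1}
\]
are dual to each other. Set $\cE_\lambda(u,z)=(u,z-K_\lambda z)$ and
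$\cE_\lambda(u)=\cE_\lambda(u,u)$. By Fourier series, for $u\in L^2$,
\begin{equation}\label{fourier}
\sum_i\|\partial_iu\|_{-,\lambda}^2=\lambda\cE_\lambda(u),\qquad
0\le\cE_\lambda(u)\le\|u\|^2,\qquad
(u,1)^2\le(u,K_\lambda u)\le\|u\|^2.
\end{equation}
Constants $c,C>0$ may change from line to line, and $\dim$ is the Hausdorff
dimension.

\subsection{The auxiliary Brownian motion}

On a separate probability space, let $W$ be a Brownian motion on $\T$ and $e$
an independent exponential time of parameter $\lambda/2$. We write $\P^x,\E^x$
when $W_0=x$, and $\P^m,\E^m$ when $W_0$ has law $m$. Then
\begin{equation}\label{twopoint}
K_\lambda u(x)=\E^x u(W_e),\qquad
\cE_\lambda(u,z)=\tfrac12\E^m\big[(u(W_0)-u(W_e))(z(W_0)-z(W_e))\big].
\end{equation}

\begin{lemma}\label{kernel}
There is $c_d\in(0,1)$ such that $K_\lambda\1_E\le1/2$ whenever
$m(E)\le c_d\lambda^{-d/2}$, and $K_1u\ge c_d\,(u,1)$ whenever $u\ge0$.
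\end{lemma}

\begin{proof}
The event $\{e\le1/(2\lambda)\}$ has probability at most $1/4$. At later times
the heat kernel of the torus is at most $C\lambda^{d/2}$. This gives the first
claim. The second holds because the heat kernel is bounded below at times
larger than $1$.
\end{proof}

\subsection{The noise}

The $B^n=(B^{n,i})_{i\le d}$ are independent Brownian motions on a filtered
space $(\Omega,(\cF_t),\P)$ satisfying the usual conditions. Throughout, the
$f_n$ are deterministic functions in $C^1(\T)$ with
\begin{equation}\label{noise}
\sum_nf_n^2\equiv a>0,\qquad F:=\sum_n|\nabla f_n|^2\le b<\infty .
\end{equation}
The ratio $\sqrt{a/b}$ is the correlation length of the noise. For
$u,z\in L^2$ we set
\[
h^{n,i}(u,z)=-f_n\partial_iu+z\,\partial_if_n\in H^{-1}.
\]

\begin{lemma}\label{HS}
For every $\lambda\ge1$,
\[
\Big(\sum_{n,i}\|h^{n,i}(u,z)\|_{-,\lambda}^2\Big)^{1/2}
\le\big(\sqrt{a\lambda}+\sqrt b\big)\,\cE_\lambda(u)^{1/2}+\sqrt b\,\|z\|.
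\]
\end{lemma}

\begin{proof}
For a finite family with $\sum_n\|\phi_n\|_{+,\lambda}^2\le1$, the product rule
and the Cauchy--Schwarz inequality give
$\|\sum_nf_n\phi_n\|_{+,\lambda}\le\sqrt a+\sqrt{b/\lambda}$. By duality,
\[
\sum_n\|f_nU\|_{-,\lambda}^2\le\big(\sqrt a+\sqrt{b/\lambda}\big)^2\|U\|_{-,\lambda}^2 .
\]
Take $U=\partial_iu$, sum over $i$ and use \eqref{fourier}. For the term in
$z$, use $\|\cdot\|_{-,\lambda}\le\|\cdot\|$.
\end{proof}

\section{Hypotheses and main results}

\subsection{Hypotheses}

\textbf{Assumption (H)}:
\begin{enumerate}
\item[\textbf{(i)}] $\Phi$ and $\sigma$ are continuous on $[0,\infty)$ and
$C^1$ on $(0,\infty)$, with $\Phi'\ge0$, $\sigma(0)=0$ and
$\sup_{[0,v]}\sigma^2\le C(1+v+\sigma^2(v))$.
\item[\textbf{(ii)}] There are $\gamma\in[1/2,1)$, $L\ge1$ and $v_*\in(0,1]$
such that $\sigma$ is $C^2$ on $(0,v_*]$ and, on this interval,
\[
\Phi'(v)\le L,\qquad|\sigma'(v)|\le Lv^{\gamma-1},\qquad
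|\sigma''(v)|\ge L^{-1}v^{\gamma-2}.
\]
\end{enumerate}
\textbf{Assumption (HD)}: $\rho_0$ is $\cF_0$-measurable and nonnegative,
$\E\|\rho_0\|_{L^1}<\infty$, and $\|\rho_0\|_{L^1}>0$ a.s.

\begin{remark}\label{examples}
Assumption (H) holds for $\Phi(v)=v^{2\gamma}$, $\sigma(v)=v^\gamma$ with
$1/2\le\gamma<1$. The case $\gamma=1/2$ is the Dean--Kawasaki equation. The
choice $\Phi=0$ is also allowed.
\end{remark}

\subsection{The kinetic solution}

Put $\chi_t(x,v)=\1_{\{0<v<\rho_t(x)\}}$ and
$\langle\chi_t,\eta\rangle=\iint\chi_t\eta\,dx\,dv$. Define
\[
V_{n,i}\eta=\sigma'(v)f_n\partial_i\eta-\sigma(v)\partial_if_n\,\partial_v\eta,
\qquad
\cL\eta=\big(\Phi'+\tfrac a2\sigma'^2\big)(v)\Delta_x\eta
+\tfrac12F\,\partial_v(\sigma^2\partial_v\eta).
\]

\begin{definition}\label{solution}
A stochastic kinetic solution of \eqref{SPDE} is a nonnegative adapted process
$\rho$, with continuous paths in $L^1(\T)$, that has the following properties.
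\begin{enumerate}
\item[(i)] $\|\rho_t\|_{L^1}=\|\rho_0\|_{L^1}$ for all $t$,
$\sigma(\rho)\in L^2(\Omega\times[0,T]\times\T)$, and
$(\rho\wedge N)\vee N^{-1}\in L^2(\Omega\times[0,T];H^1)$ for all $N\ge1$.
\item[(ii)] There is a random nonnegative Radon measure $q$ on
$[0,T]\times\T\times(0,\infty)$ such that
$q\ge\Phi'(\rho)|\nabla\rho|^2\,\delta_\rho(dv)\,dx\,dt$ and
$\liminf_{N\to\infty}\E\,q(N\le v\le N+1)=0$.
\item[(iii)] For each $\eta\in C_c^\infty(\T\times(0,\infty))$, a.s.\ for all
$t$,
\begin{equation}\label{kinetic}
\langle\chi_t,\eta\rangle=\langle\chi_0,\eta\rangle
+\int_0^t\langle\chi_s,\cL\eta\rangle\,ds
+\sum_{n,i}\int_0^t\langle\chi_s,V_{n,i}\eta\rangle\,dB^{n,i}_s
-\int_{\{s\le t\}}\partial_v\eta\,dq .
\end{equation}
\end{enumerate}
\end{definition}

This is the definition of \cite{FG24} under \eqref{noise}, with the terms
containing $\nabla\rho$ integrated by parts. It is proved there that a unique
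solution exists for the power nonlinearities of Remark \ref{examples}, for
instance when $\rho_0$ is bounded and $F$ is continuous. Our proofs use only
Definition \ref{solution}.

\subsection{The main theorems}

The set of vacuum times is
\[
\cV=\{t\in(0,T]:\ m(\rho_t=0)>0\}.
\]

\begin{theorem}\label{main}
Assume \textbf{(H)} and \textbf{(HD)}, and let $\rho$ be a stochastic kinetic
solution. There is a constant $c(d,L)>0$ such that, with
$\theta=c(d,L)\min(1,a/b)^{d/2}$, the following holds almost surely.
\begin{enumerate}
\item[(i)] $\cV$ is closed in $(0,T]$, and $m(\rho_t=0)\ge\theta$ for every
$t\in\cV$.
\item[(ii)] For every compact set $I\subset(0,T]\setminus\cV$, we have
$\inf_{t\in I}\operatorname{ess\,inf}_x\rho_t(x)>0$.
\item[(iii)] $\dim\cV\le1/2$.
\end{enumerate}
Moreover, $\P(t\in\cV)=0$ for every $t\in(0,T]$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $d\ge1$, $a>0$, $T>0$, $\Phi(v)=v$ and $\sigma(v)=\sqrt v$. Take
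\[
f_1=\sqrt a\cos(2\pi x_1),\qquad f_2=\sqrt a\sin(2\pi x_1),\qquad
f_n=0\ \text{ for }n\ge3.
\]
Let $\rho_0\ge0$ be deterministic, bounded and nonzero, for instance
$\rho_0\equiv1$. Then, with positive probability,
\[
\dim\{t\in(0,T]:\ m(\rho_t=0)\ge1/2\}=1/2 .
\]
\end{theorem}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, for every $t\in(0,T]$ we have
$\operatorname{ess\,inf}\rho_t>0$ a.s. In particular, for $1/2<\gamma<1$, the
equation $d\rho=\Delta\rho^{2\gamma}dt-\operatorname{div}(\rho^\gamma\circ d\xi)$
has infinite speed of propagation, unlike the porous medium equation.
\end{corollary}

\begin{remark}
The restriction $\gamma<1$ is needed. If $\sigma(v)=v$ and $\xi=B^1$, the
solution is a random translate of the deterministic one, which for the porous
medium equation can keep a vacuum during an interval of time. Theorem
\ref{sharp} concerns one noise. We do not determine all the noises for which
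$\cV$ can be nonempty.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

We use the notation
\[
\mu_t(k)=m(\rho_t<k),\qquad\eps_k=k^{1-\gamma}.
\]
Densities of order $k$ evolve on the time scale $\eps_k^2$. Since $\rho$ is
continuous in $L^1$, the map $t\mapsto\mu_t(k)$ is lower semicontinuous and
$t\mapsto m(\rho_t\le k)$ is upper semicontinuous.

An integral $\int_s^\tau$ is zero if $\tau\le s$. For a continuous process $X$,
the statement ``$dX\le G\,dt+dM$ on $[s,\tau]$'' means that
$dX=G\,dt+dM-dA$ on this interval, for a continuous increasing process $A$.

\subsection{It\^o's formula for the separating function}\label{sec:ito}

Fix a smooth nondecreasing function $\eta_1$, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$, and let $\eta_\beta(v)=\eta_1(v/\beta)$. The next lemma
says that no mass is lost at $v=\infty$ or at $v=0$. It is proved in the
Appendix.

\begin{lemma}\label{noflux}
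Equation \eqref{kinetic} also holds for smooth $\eta$ that vanish for small $v$
and equal $1$ for large $v$. Moreover, $\E\int\eta_\beta'\,dq\to0$ as
$\beta\to0$.
\end{lemma}

We now define the function that separates the vacuum from the bulk. Fix a smooth
nonincreasing $\Upsilon$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on
$[1,\infty)$. Given levels $k/2\le l<k\le v_*$, put $\delta=1-l/k$ and
\[
g(v)=g_0\Upsilon\Big(\frac{v-l}{k-l}\Big),\qquad
\psi(v)=\int_v^\infty g,\qquad S(v)=\int_v^\infty g\sigma',
\]
where $g_0\in[1/k,2/k]$ is chosen so that $\psi(0)=1$. Thus $\psi$ is convex,
affine on $[0,l]$ and zero on $[k,\infty)$. With $C=C(L)$,
\begin{equation}\label{psi}
\tfrac\delta2\1_{\{v<l\}}\le\psi\le\1_{\{v<k\}},\qquad
0\le\sigma^2\psi''\le\frac{C}{\delta\eps_k^2}\1_{\{v<k\}},\qquad
|S|+|g\sigma|\le\frac C{\eps_k}\1_{\{v<k\}}.
\end{equation}
For $\beta<l/2$ let $g_\beta=g\eta_\beta$, and define $\psi_\beta,S_\beta$ from
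$g_\beta$ in the same way. The last bound in \eqref{psi} also holds for
$S_\beta$ and $g_\beta$. Let
\[
\Psi_\beta(v)=\int_v^\infty g_\beta\big(\Phi'+\tfrac a2\sigma'^2\big)\ge0 .
\]
For $\gamma=1/2$ this function is not bounded uniformly in $\beta$.

Given $\lambda\ge1$ and a smooth $\zeta\ge0$ on $\T$, set
\[
\cJ(w)=\E^m\big[w(W_0)w(W_e)\big]+(w,\zeta)=(w,K_\lambda w)+(w,\zeta).
\]
Write $w_t=\psi(\rho_t)$ and $p_t=2K_\lambda w_t+\zeta$. Define $w^\beta_t$ and
$p^\beta_t$ likewise from $\psi_\beta$. Finally, put
\begin{align*}
\Gamma^\beta_t&=\big(\Psi_\beta(\rho_t),\Delta p^\beta_t\big)
+\sum_{n,i}\big\|h^{n,i}\big(S_\beta(\rho_t),(g_\beta\sigma)(\rho_t)\big)\big\|_{-,\lambda}^2
+\tfrac12\big(F(\sigma^2\psi'')(\rho_t),p^\beta_t\big),\\
M_t&=\sum_{n,i}\int_0^t\Big(h^{n,i}\big(S(\rho_s),(g\sigma)(\rho_s)\big),p_s\Big)\,dB^{n,i}_s .
\end{align*}
By Lemma \ref{HS}, the integrand of $M$ is bounded in $\ell^2$. The following
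lemma is also proved in the Appendix.

\begin{lemma}\label{ito}
Let $s\ge0$, let $\tau\le T$ be a stopping time, and let $G$ be bounded and
predictable. Suppose that $\Gamma^\beta_t\le G_t$ on $[s,\tau)$ for all $\beta$
below some deterministic threshold. Then $d\cJ(w_t)\le G_t\,dt+dM_t$ on
$[s,\tau]$.
\end{lemma}

\subsection{The fundamental lemma}

\begin{lemma}[Fundamental lemma]\label{fund}
Let $k/2\le l<k\le v_*$, $\lambda\ge1$, $0\le s<s'$, and let $\tau\le T$ be a
stopping time. Put
\[
\Theta=\frac{\eps_k^2}{s'-s}+\frac{\sqrt{ab\lambda}+b}{\delta},\qquad
I=\E\int_s^\tau\mu_t(k)\,dt .
\]
The following bounds hold with $C=C(L)$.
\begin{enumerate}
\item[(i)] For $x>0$,\quad
$\displaystyle\P\big(\mu_t(l)>x\text{ for some }t\in[s',\tau)\big)
\le\frac{C\,\Theta I}{\delta^2\eps_k^2x^2}$.
\item[(ii)] If $\mu_t(k)\le c_d\lambda^{-d/2}$ on $[s,\tau)$, then\quad
$\displaystyle\E\int_{s'}^\tau\mu_t(l)\,dt\le\frac{C\,\Theta I}{a\lambda\delta^4}$.
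\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta=0$ and write $J_t=\cJ(w_t)$. By \eqref{fourier} and \eqref{psi},
\begin{equation}\label{Jbounds}
\tfrac14\delta^2\mu_t(l)^2\le J_t\le\mu_t(k).
\end{equation}
The first term of $\Gamma^\beta_t$ is
$-2\lambda\cE_\lambda(\Psi_\beta(\rho_t),w^\beta_t)$. By Lemma \ref{HS},
\eqref{fourier} and \eqref{psi}, the sum of the other two is at most
\[
a\lambda\,\cE_\lambda(S_\beta(\rho_t))
+C\delta^{-1}\eps_k^{-2}\big(\sqrt{ab\lambda}+b\big)\mu_t(k).
\]
Let $Y=\rho_t(W_0)$ and $Y'=\rho_t(W_e)$. By \eqref{twopoint} and $\Phi'\ge0$,
\begin{align*}
2\cE_\lambda(\Psi_\beta(\rho_t),w^\beta_t)-a\,\cE_\lambda(S_\beta(\rho_t))
&\ge\frac a2\,\E^m\Big[\int_Y^{Y'}g_\beta\int_Y^{Y'}g_\beta\sigma'^2
-\Big(\int_Y^{Y'}g_\beta\sigma'\Big)^2\Big]\\
&=\frac a4\,\E^m\int_Y^{Y'}\!\!\int_Y^{Y'}g_\beta(v)g_\beta(v')
\big(\sigma'(v)-\sigma'(v')\big)^2dv\,dv'.
\end{align*}
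The double integral is nonnegative. On $\{Y<l,\ Y'\ge k\}$ we restrict it to
$[l,l+\delta k/2]^2$. There $g_\beta\ge1/k$, and
$|\sigma'(v)-\sigma'(v')|\ge L^{-1}k^{\gamma-2}|v-v'|$ because $\sigma''$ has
constant sign. So on this event the double integral is at least
$c\delta^4\eps_k^{-2}$. Lemma \ref{ito} now gives
\begin{equation}\label{dJ}
dJ_t\le\eps_k^{-2}\Big[-c\,a\lambda\delta^4\,\P^m(Y<l,\,Y'\ge k)
+C\delta^{-1}\big(\sqrt{ab\lambda}+b\big)\mu_t(k)\Big]dt+dM_t .
\end{equation}
Multiply $J_t$ by $\min\{1,(t-s)/(s'-s)\}$, use the upper bound in
\eqref{Jbounds} and take expectations. For every stopping time $\tau'\le\tau$
we get
\[
\E\big[J_{\tau'}\1_{\{\tau'\ge s'\}}\big]
+c\,a\lambda\delta^4\eps_k^{-2}\,\E\int_{s'}^{\tau'}\P^m(Y<l,\,Y'\ge k)\,dt
\le C\eps_k^{-2}\,\Theta I .
\]
For (i), take $\tau'=\tau\wedge\inf\{t\ge s':J_t\ge\delta^2x^2/4\}$ and use the
lower bound in \eqref{Jbounds}. For (ii), take $\tau'=\tau$. On $[s,\tau)$,
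Lemma \ref{kernel} gives
\[
\P^m(Y<l,\,Y'\ge k)=\big(\1_{\{\rho_t<l\}},\,1-K_\lambda\1_{\{\rho_t<k\}}\big)
\ge\tfrac12\mu_t(l).\qedhere
\]
\end{proof}

\subsection{Holes of small volume are filled}

Let $\lambda_0=A\max(1,b/a)$ and $\theta=c_d\lambda_0^{-d/2}$, where
$A=A(L)\ge1$ is chosen in the next proof. This $\theta$ has the form announced
in Theorem \ref{main}.

\begin{proposition}\label{small}
Let $0\le s<s'<T$, $\bar k>0$ and
$\tau=T\wedge\inf\{t\ge s:\mu_t(\bar k)>\theta\}$. Almost surely on
$\{\tau>s'\}$, there is $k>0$ such that $\rho_t\ge k$ a.e.\ for all
$t\in[s',\tau]$.
\end{proposition}

\begin{proof}
\emph{Step 1: polynomial decay.} For $k_0\le\bar k\wedge v_*$ let
$k_j=2^{-j}k_0$, $s_0=s$ and $s_{j+1}=s_j+\eps_{k_j}$. Put
$I_j=\E\int_{s_j}^\tau\mu_t(k_j)\,dt$. Lemma \ref{fund}(ii), with
$\lambda=\lambda_0$ and $\delta=1/2$, gives
\[
I_{j+1}\le C(L)\big(\eps_{k_j}/a+A^{-1/2}\big)I_j .
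\]
Choose $A$ with $C(L)A^{-1/2}\le2^{-6}$. Then take $k_0$ so small that
$C(L)\eps_{k_0}/a\le2^{-6}$ and $s_j\le s^*:=(s+s')/2$ for all $j$. It follows
that $I_j\le2^{-5j}T$, and hence
\begin{equation}\label{start}
\P\Big(\int_{s^*}^\tau\mu_t(k_j)\,dt>k_j^4\Big)\longrightarrow0
\qquad\text{as }j\to\infty .
\end{equation}

\emph{Step 2: iteration.} Let $k$ be small. In this step, constants do not
depend on $k$ or $j$. Put
\[
l_j=\tfrac k2(1+2^{-j}),\qquad t_j=s'-2^{-j}(s'-s^*),\qquad
U_j=\int_{t_j}^\tau\mu_t(l_j)\,dt .
\]
Note that $1-l_{j+1}/l_j\ge2^{-j-2}$. Let $\nu=1/(8d)$. We claim that, for
$0<y\le k^4$,
\begin{equation}\label{step}
\P\big(U_j\le y,\ U_{j+2}>y^{1+\nu}\big)\le C\,32^jy^\nu .
\end{equation}
To prove this, set $x=y^{1/4}$ and
\[
\tau_1=\tau\wedge\inf\Big\{t\ge t_j:\int_{t_j}^t\mu_r(l_j)\,dr>y\Big\},\qquad
\tau_2=\tau_1\wedge\inf\{t\ge t_{j+1}:\mu_t(l_{j+1})>x\}.
\]
On $\{U_j\le y\}$ we have $\tau_1=\tau$. Apply Lemma \ref{fund}(i) with
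$\lambda=1$, the levels $l_{j+1}<l_j$, the times $t_j<t_{j+1}$ and the stopping
time $\tau_1$. Since $\eps_k^{-2}\le1/k\le y^{-1/4}$, we get
\[
\P(\tau_2<\tau_1)\le C\,8^j\eps_k^{-2}x^{-2}y\le C\,8^jy^{1/4}.
\]
Next apply Lemma \ref{fund}(ii) with $\lambda=(c_d/x)^{2/d}\ge1$, the levels
$l_{j+2}<l_{j+1}$, the times $t_{j+1}<t_{j+2}$ and the stopping time $\tau_2$.
Here $\Theta\le C2^j\sqrt\lambda$, so
\[
\E\int_{t_{j+2}}^{\tau_2}\mu_t(l_{j+2})\,dt\le C\,32^j\lambda^{-1/2}y
\le C\,32^jy^{1+2\nu}.
\]
Markov's inequality gives \eqref{step}.

Let $y_j=k^{4(1+\nu)^j}$. By \eqref{step},
\[
\P(U_{2j}>y_j\text{ for some }j)\le\P(U_0>k^4)+C\sum_{j\ge0}32^{2j}y_j^\nu .
\]
By \eqref{start}, the right side tends to $0$ when $k\to0$ along the sequence
of Step 1. Outside the event on the left,
$\int_{s'}^\tau\mu_t(k/2)\,dt=0$. If $\tau>s'$, lower semicontinuity then gives
$\mu_t(k/2)=0$ for all $t\in[s',\tau]$.
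\end{proof}

\subsection{The size of the set of vacuum times}

Let $\cX$ be the set of nonnegative $u\in L^1$ whose zero set $E_u$ satisfies
$0<m(E_u)<1$. With the distance $\|u-u'\|_{L^1}+m(E_u\triangle E_{u'})$, it is
a separable metric space.

\begin{proposition}\label{dimension}
Let $u\in\cX$ and $\alpha>1/2$. There is an open neighbourhood $\cU$ of $u$ in
$\cX$ such that $\dim\{t\in(0,T]:\rho_t\in\cU\}\le\alpha$ a.s., and
$\P(\rho_t\in\cU)=0$ for every $t\in(0,T]$.
\end{proposition}

The proof compares these times with the zeros of a reflected Brownian motion.
In this subsection $E=E_u$, $\lambda=1$ and $K=K_1$. We write
$\psi^k,g^k,S^k,M^k$ for the objects of Section \ref{sec:ito} with $l=k/2$.
Then $\psi^k(v)$ depends only on $v/k$, and it decreases to $\1_{\{v=0\}}$ as
$k\downarrow0$.

Let $c_0=c_d\,m(E^c)/4$. We choose a smooth $\zeta\ge0$ such that
\begin{equation}\label{nondeg}
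|\Delta\zeta|\le c_0\quad\text{and}\quad
\sum_{n,i}\big(\1_E,\partial_i(f_np_E)\big)^2>0,\qquad
\text{where }p_E=2K\1_E+\zeta .
\end{equation}
To see that this is possible, suppose that $(\1_E,\partial_i(f_n\phi))=0$ for
all $n,i$ and all smooth $\phi\ge0$. The same then holds for all $\phi\in C^1$.
Replacing $\phi$ by $f_n\phi$ and summing over $n$ gives
$a(\1_E,\partial_i\phi)=0$. So $\1_E$ is constant, which is false. Hence some
$\phi\ge0$ gives a nonzero value, and either $\zeta=0$ or a small multiple of
$\phi$ satisfies \eqref{nondeg}.

On $[0,1]$-valued functions, $\cJ$ is nondecreasing and is Lipschitz for the
$L^1$ norm, with constant $C_1=2+\|\zeta\|_\infty$. Let $\delta_1>0$ be a small
number, to be fixed later. Take $k_0\le v_*$ so small that
$\|\psi^{k_0}(u)-\1_E\|_{L^1}<\delta_1$, and put
\begin{gather*}
\cO=\{u'\ge0:\|\psi^{k_0}(u')-\1_E\|_{L^1}<\delta_1\},\qquad
\cU=\{u'\in\cX\cap\cO:\ m(E\triangle E_{u'})<\delta_1\},\\
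D^k_t=\cJ(\1_E)-C_1\delta_1-\cJ(\psi^k(\rho_t)),\qquad
\tau_s=T\wedge\inf\{t\ge s:\rho_t\notin\cO\}.
\end{gather*}
The set $\cO$ is open among nonnegative $L^1$ functions. For $k\le k_0$ we have
$\1_{\{\rho_t=0\}}\le\psi^k(\rho_t)\le\psi^{k_0}(\rho_t)$, and therefore
\begin{equation}\label{Dbounds}
D^k_t\ge-2C_1\delta_1\ \text{ if }\rho_t\in\cO,\qquad
D^k_t\le0\ \text{ if }\rho_t\in\cU .
\end{equation}

\begin{lemma}\label{reflected}
There are $\delta_0\in(0,1)$ and $c,C>0$, depending only on $E$, $\zeta$ and
the coefficients, with the following property. If $\delta_1\le\delta_0$ and
$k_0$ is small enough, then for all $s$ and all $k\le k_0/2$, on $[s,\tau_s]$,
\[
dD^k_t\ge-C\eps_k^{-2}dt-dM^k_t,\qquad
c\,\eps_k^{-2}\1_{\{D^k_t\le\delta_0\}}\,dt\le d\langle M^k\rangle_t
\le C\eps_k^{-2}dt .
\]
\end{lemma}

\begin{proof}
Let $\rho_t\in\cO$ and $w=\psi^k(\rho_t)$. We omit the index $t$.

\emph{The drift.} By Lemma \ref{HS} and \eqref{psi}, the last two terms of
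$\Gamma^\beta$ and the derivative of $\langle M^k\rangle$ are at most
$C\eps_k^{-2}$. For the first term, take $\delta_0\le m(E^c)/4$. Then
$(1-w^\beta,1)\ge\frac34m(E^c)$, so $Kw^\beta\le1-3c_0$ by Lemma \ref{kernel}.
Let $\beta\le c_0k/4$. On $\{\rho\le c_0k/2\}$ we have
$w^\beta\ge1-2\rho/k-4\beta/k\ge1-2c_0$, and therefore
\[
\Delta p^\beta=\Delta\zeta+2(Kw^\beta-w^\beta)\le0 .
\]
On the complement of this set, $\Psi_\beta(\rho)\le C\eps_k^{-2}$ and
$|\Delta p^\beta|\le3$. Hence $\Gamma^\beta\le C\eps_k^{-2}$, and Lemma
\ref{ito} gives the first inequality.

\emph{The lower bound on the bracket.} Assume in addition that
$D^k\le\delta_0$. Since $\|w\1_{E^c}\|_{L^1}<\delta_1$, Lemma \ref{kernel}
gives
\[
c_d\,m(E)\,\|(1-w)\1_E\|_{L^1}\le\big((1-w)\1_E,K\1_E\big)
\le\cJ(\1_E)-\cJ(w\1_E)\le\delta_0+2C_1\delta_1 .
\]
Thus $\|w-\1_E\|_{L^1}\le C\delta_0$, and $\|p-p_E\|_{H^1}\le C\sqrt{\delta_0}$.
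By convexity, $1-\psi^k(v)\ge\min(1,v/k)$. As $\gamma\ge1/2$ and $k\le k_0/2$,
Assumption (H) and \eqref{psi} give, for all $v\ge0$,
\begin{align*}
\eps_k\big(|S^k(v)-S^k(0)|+|g^k\sigma|(v)\big)&\le C(1-\psi^k(v))^{1/2},\\
\eps_k\big(|S^k(v)|+|g^k\sigma|(v)\big)&\le C\psi^{k_0}(v).
\end{align*}
We use the first bound on $E$ and the second on $E^c$, and obtain
\[
\eps_k\|S^k(\rho)-S^k(0)\1_E\|+\eps_k\|(g^k\sigma)(\rho)\|\le C\sqrt{\delta_0}.
\]
By Lemma \ref{HS}, the integrand of $\eps_kM^k$ is then within
$C\sqrt{\delta_0}$, in $\ell^2$, of the vector
\[
\eps_kS^k(0)\Big(\big(\1_E,\partial_i(f_np_E)\big)\Big)_{n,i}.
\]
Integrating the lower bound on $|\sigma''|$ shows that, for small $v$,
$\sigma'$ has constant sign and $|\sigma'(v)|\ge cv^{\gamma-1}$. So
$\eps_k|S^k(0)|\ge c$ when $k_0$ is small. In view of \eqref{nondeg}, it
suffices to take $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
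Let $\kappa\in(0,1/4)$ be small and take $\delta_1=\kappa\delta_0/(2C_1)$. The
constants $c,C$ below do not depend on $\kappa$. For $j\ge1$ define
$k_j\le k_0/2$ by $\eps_{k_j}=\kappa^j\eps_{k_0}$, and put
\[
r_j=\delta_0\eps_{k_j},\qquad Z^j_t=\max_{1\le i\le j}\eps_{k_i}D^{k_i}_t .
\]
Fix $s$ and write $\tau=\tau_s$. By \eqref{Dbounds}, $Z^j\ge-\kappa r_j$ on
$[s,\tau)$, and $Z^j_t\le0$ whenever $\rho_t\in\cU$. If $Z^j_t\le r_j$, then
$D^{k_i}_t\le\delta_0$ for all $i\le j$.

By Tanaka's formula, the differential of a maximum of continuous
semimartingales is that of a maximizing one, plus an increasing term. Hence
Lemma \ref{reflected} gives a martingale $N^j$ such that, on $[s,\tau]$,
\begin{equation}\label{dZ}
dZ^j_t\ge-Cr_j^{-1}dt+dN^j_t,\qquad
c\,\1_{\{Z^j_t\le r_j\}}\,dt\le d\langle N^j\rangle_t\le C\,dt .
\end{equation}

\emph{Step 1: occupation times.} Let $H$ be the $C^1$ function that is constant
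on $(-\infty,-\kappa]$ and zero on $[1,\infty)$, with $H''=-1/\kappa$ on
$(-\kappa,\kappa)$ and $H''=2/(1-\kappa)$ on $(\kappa,1)$. Then $0\le H\le2$,
$-2\le H'\le0$ and $H(0)\ge1/2$. Since $r_{j+1}=\kappa r_j$, It\^o's formula
and \eqref{dZ} give
\begin{equation}\label{dH}
dH(Z^j_t/r_j)\le r_j^{-2}\Big[-\frac c\kappa\1_{\{Z^j_t\le r_{j+1}\}}
+C\1_{\{Z^j_t\le r_j\}}\Big]dt+r_j^{-1}H'(Z^j_t/r_j)\,dN^j_t .
\end{equation}
Fix $j_0\ge1$. Let $s_{j_0}=s$, $s_{j+1}=s_j+r_j^2$ and
$I_j=\E\int_{s_j}^\tau\1_{\{Z^j_t\le r_j\}}dt$. Multiply $H(Z^j_t/r_j)$ by
$\min\{1,(t-s_j)/r_j^2\}$ and take expectations in \eqref{dH}. Because
$Z^{j+1}\ge Z^j$, this gives $I_{j+1}\le C\kappa I_j$. Therefore
\[
I_j\le T(C\kappa)^{j-j_0}.
\]

\emph{Step 2: covering.} Cover $[s_{j+1},T]$ by consecutive intervals of length
$r_j^2$. Call such an interval $[t_1,t_1+r_j^2]$ bad if it contains a time
$t<\tau$ with $Z^j_t\le0$. Use \eqref{dH} from time $t_1-r_j^2$, with the
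factor $\min\{1,(t-t_1+r_j^2)/r_j^2\}$. Stop at the first time after $t_1$ at
which $Z^j\le0$, or at $\tau\wedge(t_1+r_j^2)$ if this comes earlier. As
$H(0)\ge1/2$,
\[
\P\big([t_1,t_1+r_j^2]\text{ is bad}\big)
\le Cr_j^{-2}\,\E\int_{t_1-r_j^2}^{\tau\wedge(t_1+r_j^2)}\1_{\{Z^j_t\le r_j\}}\,dt .
\]
So the expected number of bad intervals is at most $Cr_j^{-2}I_j$. They cover
$\{t\in[s_\infty,\tau):\rho_t\in\cU\}$, where $s_\infty=\lim_j s_j$. The
expected sum of the $\alpha$-th powers of their lengths is
$O\big((C\kappa^{2\alpha-1})^j\big)$, which tends to $0$ if $\kappa$ is small.
By Fatou's lemma, the covered set has dimension at most $\alpha$ a.s.

Now let $j_0\to\infty$, so that $s_\infty\downarrow s$. Every $t\in(0,T)$ with
$\rho_t\in\cU$ lies in $(s,\tau_s)$ for some rational $s$. This proves the
first assertion.

\emph{Step 3: a fixed time.} Fix $t\in(0,T]$. For large $j$ put
$s=t-\kappa r_j^2$ and
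\[
A_j=\{\rho_t\in\cU,\ \rho_{t'}\in\cO\text{ for all }t'\in[s,t]\},\qquad
\tilde N_{t'}=\frac{N^j_{t'\wedge\tau_s}-N^j_s}{\sqrt\kappa\,r_j}.
\]
On $A_j$ we have $Z^j_t\le0$. So \eqref{dZ} gives, for $t'\in[s,t]$,
\begin{equation}\label{record}
-\kappa\le Z^j_{t'}/r_j\le\sqrt\kappa\,(\tilde N_{t'}-\tilde N_t)+C\kappa .
\end{equation}
By the Dambis--Dubins--Schwarz theorem, on an extension of the probability
space, $\tilde N=\hat B_{\langle\tilde N\rangle}$ for a Brownian motion
$\hat B$ independent of $\cF_s$. With $c,C$ as in \eqref{dZ}, the event
\[
\{|\hat B|\le2\text{ on }[0,C],\ \ \hat B>1\text{ on }[c,C]\}
\]
has a probability $\pi_0>0$ that does not depend on $j$.

For small $\kappa$ this event is disjoint from $A_j$. Indeed, on the
intersection, \eqref{record} gives $Z^j\le r_j$ on $[s,t]$. Hence
$\langle\tilde N\rangle_t\in[c,C]$ and $\tilde N_t>1$. But \eqref{record} at
$t'=s$ gives $\tilde N_t\le(C+1)\sqrt\kappa<1$.

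Thus $\P(A_j\mid\cF_{t-\kappa r_j^2})\le1-\pi_0$. By continuity of $\rho$, the
events $A_j$ increase to $\{\rho_t\in\cU\}$, which belongs to $\cF_{t-}$.
L\'evy's zero--one law gives $\1_{\{\rho_t\in\cU\}}\le1-\pi_0$ a.s., which is
the second assertion.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Apply Proposition \ref{small} for all rational $s,s',\bar k$, and work outside
the resulting null set. Let $t\in(0,T]$ satisfy $m(\rho_t=0)<\theta$. Then
$m(\rho_t\le\bar k)<\theta$ for some rational $\bar k>0$. By upper
semicontinuity, the same holds on an interval around $t$ in $[0,T]$. Choose
rationals $s<s'<t$ in this interval. Proposition \ref{small} shows that $\rho$
is bounded below by a positive constant on a neighbourhood of $t$ in $[0,T]$.
This proves (i), and (ii) follows by compactness.

The mass is conserved and positive, so $t\in\cV$ implies $\rho_t\in\cX$. For
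each rational $\alpha>1/2$, cover the separable space $\cX$ by countably many
of the neighbourhoods given by Proposition \ref{dimension}. This proves (iii)
and the last assertion. \qed

\subsection{Comparison theorem and proof of Theorem \ref{sharp}}

We now assume the hypotheses of Theorem \ref{sharp}. Put $\varphi=2\pi x_1$,
$\mathbf e(x)=(\cos\varphi,\sin\varphi)$ and
$y=\sqrt v\,\mathbf e(x)\in\mathbb R^2$. On functions of $(x_1,v)$ the fields
$V_{n,i}$ with $i\ge2$ vanish, and polar coordinates give
\begin{equation}\label{planar}
V_{1,1}=\pi\sqrt a\,\partial_{y_2},\qquad V_{2,1}=-\pi\sqrt a\,\partial_{y_1},
\qquad\cL=\partial_1^2+\tfrac12\big(V_{1,1}^2+V_{2,1}^2\big).
\end{equation}
Here $\partial_1=\partial_{x_1}$. So the noise translates the polar graph of
$\sqrt\rho$ by the planar Brownian motion
\[
z_t=\pi\sqrt a\,\big(-B^{2,1}_t,\,B^{1,1}_t\big).
\]
We show that this graph stays in a moving disc. Let $c_*=32\pi^2$,
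$R_0=\|\rho_0\|_\infty^{1/2}$ and
\[
R_t=e^{c_*t}\max\Big(R_0,\ \sup_{s\le t}e^{-c_*s}|z_s|\Big).
\]
Then $|z_t|\le R_t$ and $dR_t\ge c_*R_t\,dt$. For $|z|\le R$, the disc
$\{|y-z|\le R\}$ is the set $\{v\le\Lambda(x;z,R)\}$, where
\[
\Lambda=(P+Q)^2,\qquad P=z\cdot\mathbf e(x),\qquad Q=\sqrt{R^2-|z|^2+P^2}.
\]

\begin{theorem}\label{comparison}
Almost surely, for all $t\in[0,T]$, we have
$\rho_t\le\Lambda(\cdot\,;z_t,R_t)$ a.e.
\end{theorem}

\begin{proof}
\emph{Step 1: an inequality for discs.} Let $|z|<R$, so that $|P|<Q\le R$. We
have $\partial_R\Lambda=2R(P+Q)/Q$ and $\partial_P\Lambda=2\Lambda/Q$. Also
$(\partial_\varphi P)^2=|z|^2-P^2$ and $\partial_\varphi^2P=-P$. Hence
\[
\partial_\varphi^2\Lambda
=(|z|^2-P^2)\Big(\frac{4\Lambda}{Q^2}-\frac{2P\Lambda}{Q^3}\Big)-\frac{2P\Lambda}Q
\le\frac{8R^2\Lambda}{Q^2}\le\frac{16R^2(P+Q)}Q=8R\,\partial_R\Lambda .
\]
In other words,
\begin{equation}\label{disc}
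\partial_1^2\Lambda\le c_*R\,\partial_R\Lambda .
\end{equation}

\emph{Step 2: a moving test function.} Fix $\epsilon>0$ and a smooth
nondecreasing $G$, equal to $0$ on $[0,1+\epsilon]$ and to $1$ on
$[1+2\epsilon,\infty)$. Let
\[
\eta(x,v;z,R)=G(|y-z|/R),\qquad\eta_t=\eta(\cdot,\cdot\,;z_t,R_t).
\]
By stopping, we may assume that $(z_t,R_t)$ stays in a compact subset of
$\{|z|<(1+\epsilon)R\}$. For such parameters $\eta$ is smooth, vanishes for
small $v$ and equals $1$ for large $v$. So \eqref{kinetic} applies to it, by
Lemma \ref{noflux}.

After subtracting a fixed function of $v$, we can approximate $\eta$, with its
derivatives, by finite sums of products of a function of $(z,R)$ and a
compactly supported function of $(x,v)$. It\^o's product rule therefore applies
to $\langle\chi_t,\eta_t\rangle$. Since $\eta$ depends on $y-z$, \eqref{planar}
shows that the martingale terms cancel. The terms in $V_{n,1}^2\eta$ cancel
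too: they come with coefficient $\frac12$ from $\cL$, $\frac12$ from $z_t$, and
$-1$ from the bracket. What remains is
\begin{equation}\label{moving}
d\langle\chi_t,\eta_t\rangle=\langle\chi_t,\partial_R\eta_t\rangle\,dR_t
+\langle\chi_t,\partial_1^2\eta_t\rangle\,dt
-\int_{x,v}\partial_v\eta_t\,q(dt,dx,dv).
\end{equation}

\emph{Step 3: the sign.} We omit the index $t$. On the support of the
derivatives of $\eta$ we have $r:=|y-z|>|z|$ and $v=\Lambda(x;z,r)$. Below, the
derivatives of $\Lambda$ are evaluated at $(x;z,r)$. Put
$\ell(x,v)=\partial_1\Lambda$. The function $r$ is constant along
$\partial_1+\ell\partial_v$, and $\partial_vr=1/\partial_R\Lambda>0$. Therefore
\[
\partial_v\eta\ge0,\qquad\partial_1\eta=-\ell\,\partial_v\eta,\qquad
R\,\partial_R\eta=-r\,\partial_R\Lambda\,\partial_v\eta,\qquad
\partial_1\ell+\ell\,\partial_v\ell=\partial_1^2\Lambda .
\]
By Definition \ref{solution}(ii) and
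$|\nabla\rho|^2\ge2\ell\,\partial_1\rho-\ell^2$, the integral against $q$ in
\eqref{moving} is at least $dt$ times
\[
\int\big[-2(\partial_1\eta)(x,\rho)\,\partial_1\rho
+(\ell\,\partial_1\eta)(x,\rho)\big]dx
=\big\langle\chi,\ 2\partial_1^2\eta+\partial_v(\ell\,\partial_1\eta)\big\rangle .
\]
The integration by parts is justified by Definition \ref{solution}(i), because
$\partial_1\eta$ has compact support in $v\in(0,\infty)$. Moreover,
\[
-\partial_1^2\eta-\partial_v(\ell\,\partial_1\eta)
=(\partial_1\ell+\ell\,\partial_v\ell)\,\partial_v\eta
=\partial_1^2\Lambda\,\partial_v\eta .
\]
Since $\partial_R\eta\le0$ and $dR\ge c_*R\,dt$, \eqref{moving} and
\eqref{disc} give
\[
d\langle\chi,\eta\rangle\le
\big\langle\chi,\ (\partial_1^2\Lambda-c_*r\,\partial_R\Lambda)\,\partial_v\eta\big\rangle\,dt\le0 .
\]
The nonnegative process $\langle\chi_t,\eta_t\rangle$ starts from $0$, so it
vanishes identically. Hence
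$\rho_t\le\Lambda(\cdot\,;z_t,(1+2\epsilon)R_t)$ a.e. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $|z_t|=R_t$, then $Q=|P|$. By Theorem \ref{comparison}, $\rho_t$ then
vanishes on $\{x:z_t\cdot\mathbf e(x)\le0\}$, which has measure $1/2$. These
are the times at which $X_t=e^{-c_*t}|z_t|$ equals its running maximum and is
at least $R_0$.

With positive probability, $X$ reaches $R_0$ before $T$. From that moment, and
until it leaves $[R_0/2,2R_0]$, it is an It\^o process with bounded drift and
diffusion coefficient $\pi\sqrt a\,e^{-c_*t}$. After a smooth deterministic
time change and an equivalent change of measure, it is a Brownian motion on this
interval. The record times of a Brownian motion have dimension $1/2$ in every
interval $[0,h]$ almost surely \cite[Chapter 4]{MP}. This gives the lower
bound. The upper bound is Theorem \ref{main}(iii).
\end{proof}

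\section{Appendix}

\begin{proof}[Proof of Lemma \ref{noflux}]
Let $e_N$ be the translate by $N$ of a fixed smooth nondecreasing function,
chosen so that $e_N=0$ on $[0,N]$ and $e_N=1$ on $[N+1,\infty)$. For large $N$,
\eqref{kinetic} applies to $\eta-e_N$. We check that the terms produced by
$e_N$ vanish in the limit.

First, $\langle\chi_t,e_N\rangle\le\|(\rho_t-N)^+\|_{L^1}\to0$. Next, by
(H)(i), the drift and the bracket of the martingale are both at most
\[
C\int_0^T\!\!\int_{\{\rho_t>N\}}\big(1+\rho_t+\sigma^2(\rho_t)\big)\,dx\,dt,
\]
which tends to $0$ in $L^1(\Omega)$. Finally, $\E\int e_N'\,dq\to0$ along a
subsequence. This proves the first claim.

Now take $\eta=\eta_\beta$. The stochastic integral has a bounded integrand, so
\[
\E\int\eta_\beta'\,dq=\E\langle\chi_0-\chi_T,\eta_\beta\rangle
+\tfrac12\,\E\int_0^T\big(F,(\sigma^2\eta_\beta')(\rho_t)\big)\,dt .
\]
By conservation of mass, the first term is at most $2\beta$. The second is at
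most $C\beta^{2\gamma-1}\E\int_0^Tm(0<\rho_t\le2\beta)\,dt$, which tends to $0$
because $\gamma\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ito}]
Take $\eta=\phi(x)g_\beta(v)$ in \eqref{kinetic}, with $\phi$ smooth. We use
the identities
\[
\int_0^\rho g_\beta=\psi_\beta(0)-\psi_\beta(\rho),\qquad
\int_0^\rho\sigma g_\beta'=(g_\beta\sigma)(\rho)-S_\beta(0)+S_\beta(\rho).
\]
With $h^{n,i}_t=h^{n,i}\big(S_\beta(\rho_t),(g_\beta\sigma)(\rho_t)\big)$, they
give
\begin{align*}
d(w^\beta_t,\phi)={}&\big(\Psi_\beta(\rho_t),\Delta\phi\big)\,dt
-\tfrac12\big(F(\sigma^2g_\beta')(\rho_t),\phi\big)\,dt\\
&+\sum_{n,i}(h^{n,i}_t,\phi)\,dB^{n,i}_t
+\int_{x,v}\phi\,g_\beta'\,q(dt,dx,dv).
\end{align*}
The last term is continuous and adapted, since all the others are. Because
$\psi$ is affine near $0$, we have $g_\beta'=-\psi''+g_0\eta_\beta'$. Thus
$-\psi''\le g_\beta'\le g_0\eta_\beta'$.

Let $K^N$ be $K_\lambda$ composed with convolution by the Fej\'er kernel of
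order $N$. It has finite rank and a nonnegative kernel of mass one. Its Fourier
multipliers lie between $0$ and those of $K_\lambda$. Define $\cJ^N$,
$p^{\beta,N}$ and $\Gamma^{\beta,N}$ with $K^N$ in place of $K_\lambda$, also
in the norm $\|\cdot\|_{-,\lambda}$. Then
$0\le p^{\beta,N}\le2+\|\zeta\|_\infty$. The finite-dimensional It\^o formula
gives, for $t_1\le t_2$,
\begin{align*}
\cJ^N(w^\beta_{t_2})-\cJ^N(w^\beta_{t_1})\le{}&\int_{t_1}^{t_2}\Gamma^{\beta,N}_t\,dt
+\sum_{n,i}\int_{t_1}^{t_2}(h^{n,i}_t,p^{\beta,N}_t)\,dB^{n,i}_t\\
&+(2+\|\zeta\|_\infty)\,g_0\int\eta_\beta'\,dq .
\end{align*}
As $N\to\infty$, $p^{\beta,N}_t\to p^\beta_t$ boundedly in $H^2$. By Lemma
\ref{HS} and dominated convergence, the inequality holds without the index $N$.

For $s\le t_1\le t_2\le\tau$ we now replace $\Gamma^\beta$ by $G$, and only
then let $\beta\to0$. The functions $\psi_\beta$, $S_\beta$ and $g_\beta\sigma$
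converge uniformly to $\psi$, $S$ and $g\sigma$. So the stochastic integrals
converge to $M$, uniformly in time and in probability. The last term tends to
$0$ by Lemma \ref{noflux}. Hence $\cJ(w_t)-\int_s^tG_r\,dr-M_t$ is
nonincreasing on $[s,\tau]$.
\end{proof}

\end{document}
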